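\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{IntroTheorem}{Theorem}
\newtheorem*{Corollary*}{Corollary}
\swapnumbers
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Corollary}[subsection]{Corollary}
\newcommand{\subsectiondash}[1]{\subsection{#1}\textbf{---}\;}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}

\title{A linear range for Frobenius--Tschirnhausen ampleness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that, in every positive characteristic, a general complete
intersection has ample Frobenius-trace kernel once its dimension exceeds a fixed
multiple of its total degree. In large characteristic, a general hypersurface of
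degree $d$ in $\PP^n$ has this property for $n\geq 2d$, and the Fermat
hypersurface has it exactly in this range. Every smooth finite covering of these
varieties has ample Tschirnhausen bundle. Over the complex numbers, this extends
Lazarsfeld's Barth-type theorem to very general hypersurfaces with $n\geq 2d$,
which is half of the Fano range.
\end{abstract}
\maketitle

\section*{Introduction}

A finite surjective morphism $\pi\colon Y\to X$ of smooth projective varieties,
or a \emph{covering} for short, has a Tschirnhausen bundle
$\sE_\pi:=(\pi_*\sO_Y/\sO_X)^\vee$, whose positivity controls how far the
topology of $Y$ can differ from that of $X$. Lazarsfeld proved in \cite{Laz} that
this bundle is always ample when $X=\PP^n$. Kim and Manivel \cite{KM} treated
several other homogeneous spaces, and Du and Fang \cite{DF} have now proved
Debarre's conjecture that the same holds on every complex rational homogeneous
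space of Picard rank $1$. Peternell and Sommese \cite{PS} studied arbitrary
targets, and found that ampleness for all coverings is very restrictive.

In characteristic $p>0$, the Frobenius morphism provides a canonical covering.
Its Tschirnhausen bundle $\sE_X$ is the \emph{Frobenius-trace kernel}, and $X$ is
called \emph{Frobenius--Tschirnhausen ample} when $\sE_X$ is ample.
Carvajal-Rojas and Patakfalvi \cite{CRP} showed that such a variety is Fano, and
asked which hypersurfaces occur. Mallory \cite{Mal} excluded the complete
intersections of index $1$ and $2$. Cheng and \"Ozavc{\i} \cite{CO} proved
ampleness for most generalized Grassmannians of classical type and of type
$\mathrm{G}_2$. They also found non-ample hypersurfaces in $\PP^n$ of each degree
$p<d\leq n$, and recorded the expectation that ampleness fails for all complete
intersections of total degree $2<d\leq n$.

We show that ampleness holds instead for a positive proportion of these degrees,
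uniformly in the characteristic.

\begin{IntroTheorem}\label{intro-general}
Let $X\subset\PP^n$ be a general complete intersection of degrees
$d_1,\ldots,d_c\geq2$ over an algebraically closed field of characteristic
$p>0$, and set $d:=d_1+\cdots+d_c$. Then $X$ is Frobenius--Tschirnhausen ample if
either
\begin{enumerate}
\item[\upshape(i)] $n\geq 96d$; or
\item[\upshape(ii)] $n\geq 2d+c-1$ and $p>d_i(2d_i-3)$ for all $i$.
\end{enumerate}
\end{IntroTheorem}

Ampleness forces $n\geq d$, so the order of growth in (i) is optimal. The
constant $96$ has not been optimized. For hypersurfaces, (ii) reads $n\geq 2d$,
and this is the exact threshold in the Fermat case:

\begin{IntroTheorem}\label{intro-fermat}
Let $d\geq2$, $n\geq3$, and $p>d(2d-3)$. The Fermat hypersurface of degree $d$ in
$\PP^n$ is Frobenius--Tschirnhausen ample if and only if $n\geq2d$. More
generally, every smooth hypersurface of degree $d$ of the form
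\[
x_0^d+\cdots+x_{2d}^d+g(x_{2d+1},\ldots,x_n)=0 \tag{$\dagger$}
\]
is Frobenius--Tschirnhausen ample.
\end{IntroTheorem}

The first case beyond quadrics is the Fermat cubic fivefold for $p\geq11$. Since
$g$ may define any smooth hypersurface, each smooth hypersurface in these
characteristics is a linear section of a Frobenius--Tschirnhausen ample one.

Both results are deduced from a criterion, \ref{covers-criterion}, which applies
to all coverings at once. It therefore also yields a statement over the complex
numbers:

\begin{IntroTheorem}\label{intro-covers}
The bundle $\sE_\pi(-1)$ is globally generated, and so $\sE_\pi$ is ample, for
every covering $\pi\colon Y\to X$ when $X$ is
\begin{enumerate}
\item[\upshape(i)] one of the Frobenius--Tschirnhausen ample varieties in
Theorems \ref{intro-general} and \ref{intro-fermat}; or
\item[\upshape(ii)] a very general complex complete intersection of degrees
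$d_1,\ldots,d_c\geq2$ with $n\geq2d+c-1$; or
\item[\upshape(iii)] a smooth complex hypersurface of the form $(\dagger)$.
\end{enumerate}
\end{IntroTheorem}

Lazarsfeld shows in \cite[\S2]{Laz} that a complex covering with ample
Tschirnhausen bundle induces an isomorphism on complex cohomology in degrees at
most $\dim X+1-\deg\pi$. Thus:

\begin{Corollary*}
For $X$ as in {\upshape(ii)} or {\upshape(iii)} and any covering
$\pi\colon Y\to X$, the map
$\pi^*\colon\mathrm{H}^i(X,\CC)\to\mathrm{H}^i(Y,\CC)$ is an isomorphism for
$i\leq\dim X+1-\deg\pi$.
\end{Corollary*}

These varieties are far from homogeneous. Take a very general complex
hypersurface of degree $d\geq6$ in $\PP^{2d}$. All of its coverings have ample
Tschirnhausen bundle. Yet its tangent bundle is not pseudoeffective by
\cite{HLS}, and it is not stably rational by \cite{Sch}.

The proofs begin by reducing ampleness to a question of linear algebra. For a
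hypersurface with equation $f$, it is enough that the kernel of $f$ on
$\kk[x_0,\ldots,x_n]/(x_0^p,\ldots,x_n^p)$ be as small as possible up to the
degree of $f^{p-1}$. The reduction, in \S\ref{section-covers}, uses the stable
image of the Cartier operator, as in the work of Keeler \cite{Kee}, Schwede
\cite{Schw}, and Musta\c{t}\u{a}--Schwede \cite{MS} on adjoint linear systems.

In \S\ref{section-blocks}, we bound the kernel by an invariant which is
superadditive for sums of forms in disjoint variables. This is a graded version
of the method of Han and Monsky \cite{HM}; see also \cite[\S5]{KMRR}. For Fermat
forms, Vraciu \cite{Vra} has studied the same degrees in order to compute
diagonal $F$-thresholds. Fermat forms act by zero when $p\leq d$, so
in \S\ref{section-designs} we replace them with sums of squarefree monomials
indexed by a combinatorial design. The theorems are proved in
\S\ref{section-conclusion}.

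Two questions are not settled here: whether \emph{every} smooth hypersurface with
$n\geq2d$ is Frobenius--Tschirnhausen ample in large characteristic, and whether
a general one with $n<2d$ can be. See \ref{conclusion-limits} for the limits of
the method.

\smallskip
\noindent\textbf{Notation. ---}
Except in \ref{conclusion-complex}, the ground field $\kk$ is algebraically closed
of characteristic $p>0$. Varieties are irreducible. We write $\fm$ for the ideal
generated by the homogeneous coordinates $x_i$, and $\fm^{[p]}$ for the ideal
generated by the $x_i^p$. Since $\kk$ is perfect, each power of the Frobenius
morphism becomes a covering after twisting the $\kk$-structure of its source, and
this does not change its Tschirnhausen bundle.

\section{Coverings}\label{section-covers}

In this section, $X\subset\PP^n$ is a smooth projectively normal variety of
positive dimension with $\omega_X\cong\sO_X(-\iota)$ for some $\iota\geq2$. Its
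homogeneous coordinate ring $R$ is assumed to satisfy
\[
(R/\fm^{[p]})_j=0\ \text{ for } j>\iota(p-1),
\qquad\text{and}\qquad
\dim_\kk(R/\fm^{[p]})_{\iota(p-1)}\leq1. \tag{$\star$}
\]
Our goal is the following:

\begin{Theorem}\label{covers-criterion}
For every covering $\pi\colon Y\to X$, the bundle $\sE_\pi(-1)$ is globally
generated.
\end{Theorem}

\subsectiondash{Stable sections}\label{covers-stable}
Write $\omega_Y(j):=\omega_Y\otimes\pi^*\sO_X(j)$. The Cartier operator
$F_*\omega_Y\to\omega_Y$ is surjective since $Y$ is smooth. It induces additive
maps
\[
\kappa\colon\mathrm{H}^0(Y,\omega_Y(pj))\to\mathrm{H}^0(Y,\omega_Y(j))
\]
such that $\kappa(r^pm)=r\kappa(m)$ for homogeneous $r\in R$. They are surjective
for $j\gg0$ by Serre vanishing. For $j\geq1$, set
\[
M_j:=\bigcap_{e\geq0}\kappa^e\big(\mathrm{H}^0(Y,\omega_Y(p^ej))\big).
\]
The terms form a descending chain of finite-dimensional vector spaces, which
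stabilizes. Hence $\kappa(M_{pj})=M_j$. The sum $M:=\bigoplus_{j\geq1}M_j$ is an
$R$-submodule of $\bigoplus_{j\geq1}\mathrm{H}^0(Y,\omega_Y(j))$, and the two
agree in large degrees. So $M$ is finitely generated, and its associated sheaf is
$\pi_*\omega_Y$.

\begin{Lemma}\label{covers-generators}
The module $M$ is generated in degrees at most $\iota$.
\end{Lemma}

\begin{proof}
Let $a$ be the largest degree of a minimal generator, so that
$M_{pa}=R_{a(p-1)}M_a$. If $a>\iota$, then $R_{a(p-1)}\subseteq\fm^{[p]}$ by
$(\star)$, whence $M_{pa}\subseteq\sum_ix_i^pM_{p(a-1)}$. Applying $\kappa$ gives
$M_a\subseteq\sum_ix_iM_{a-1}$, contrary to the choice of $a$.
\end{proof}

\subsectiondash{The trace on $X$}\label{covers-trace}
When $\pi$ is the identity, we write $\tau$ in place of $\kappa$. It consists of
maps
\[
\tau\colon R_{pk+\iota(p-1)}\to R_k .
\]
In this case $M$ is a nonzero submodule of $R(-\iota)$, so
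\ref{covers-generators} forces $M_\iota=R_0$. There is thus an element
$\sigma\in R_{\iota(p-1)}$ with $\tau(\sigma)=1$. Since $R_{-1}=0$, the map $\tau$
kills $R_{\iota(p-1)-p}$, and hence also $(\fm^{[p]})_{\iota(p-1)}$. Therefore
$\sigma$ spans $(R/\fm^{[p]})_{\iota(p-1)}$.

Now let $k\geq0$ and $r\in R_{pk+\iota(p-1)}$. Apply the first part of $(\star)$
$k$ times, and then the last observation. This gives an expression
\[
r=a^p\sigma+\sum\nolimits_ib_i^pr_i
\quad\text{with}\quad
a\in R_k,\quad b_i\in R_{k+1},\quad r_i\in R_{\iota(p-1)-p}.
\]
Applying $\tau$ shows that $a=\tau(r)$.

\medskip
Return to an arbitrary covering. Let $P\subseteq M_{\geq\iota}$ be the submodule
generated by $R_1M_{\iota-1}$, and set $W:=M_\iota/P_\iota$. The generators of
degree $\iota$ satisfy no relations modulo $P$:

\begin{Lemma}\label{covers-free}
Multiplication $R(-\iota)\otimes_\kk W\to M_{\geq\iota}/P$ is an isomorphism.
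\end{Lemma}

\begin{proof}
The map is surjective by \ref{covers-generators}. We first describe $\kappa$
modulo $P$. Let $w\in M_\iota$, and write $r\in R_{pk+\iota(p-1)}$ as in
\ref{covers-trace}. Each $\kappa(r_iw)$ lies in $M_{\iota-1}$, so
\[
\kappa(rw)\equiv\tau(r)\,\kappa(\sigma w)\pmod P. \tag{$*$}
\]
If $w\in P_\iota$, then $(\star)$ gives
\[
\sigma w\in R_{\iota(p-1)+1}M_{\iota-1}\subseteq\sum\nolimits_ix_i^pM_{p(\iota-1)},
\]
and so $\kappa(\sigma w)\in P_\iota$. Together with $(*)$, this shows that
$\kappa(P_{pj})\subseteq P_j$ for all $j\geq\iota$. It also shows that
$w\mapsto\kappa(\sigma w)$ induces a $p^{-1}$-linear endomorphism $\phi$ of $W$.
Since $M_\iota=\kappa(M_{p\iota})=\kappa(R_{\iota(p-1)}M_\iota)$, the congruence
$(*)$ implies that $\phi$ is surjective. Thus $\phi$ takes bases to bases.

Let $K\subseteq R\otimes_\kk W$ be the kernel of multiplication, and let
$J\subseteq R$ be the smallest ideal with $K\subseteq J\otimes_\kk W$. This ideal
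is homogeneous, and $J_0=0$ by the definition of $W$. Fix a basis $(w_i)$ of $W$.
If $\sum s_i\otimes w_i$ lies in $K$, with $s_i\in R_{pk+\iota(p-1)}$ and
$k\geq0$, then so does $\sum\tau(s_i)\otimes\phi(w_i)$ by the previous paragraph.
Therefore
\[
\tau(J_{pk+\iota(p-1)})\subseteq J_k\quad\text{for all }k\geq0.
\]

Suppose $J\neq0$, and let $\mathcal{J}\subseteq\sO_X$ be its sheaf. By duality for
the Frobenius morphism, every local $\sO_X$-linear map $F_*\sO_X\to\sO_X$ is
multiplication by a local section of $\omega_X^{\otimes1-p}$ followed by $\tau$.
All such maps therefore preserve $\mathcal{J}$. Since $F_*\sO_X$ is locally free,
this means that $\mathcal{J}\subseteq\mathcal{J}^{[p]}$, and Nakayama's lemma
gives $\mathcal{J}=\sO_X$. So $J$ contains every element of large degree, and in
particular contains $\sigma^{1+p+\cdots+p^{e-1}}$ for $e\gg0$. But $\tau^e$ sends
this element to $1$, contradicting $J_0=0$. Hence $J=0$ and $K=0$.
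\end{proof}

\begin{proof}[Proof of \ref{covers-criterion}]
The morphism $\pi$ is finite and flat, so duality identifies
$\mathcal{V}:=(\pi_*\sO_Y)^\vee$ with $(\pi_*\omega_Y)(\iota)$. There is an exact
sequence
\[
0\to\sE_\pi\to\mathcal{V}\to\sO_X\to0.
\]
Let $\mathcal{V}_0$ be the image of
$M_{\iota-1}\otimes_\kk\sO_X(1)\to\mathcal{V}$. It lies in $\sE_\pi$, because
there is no nonzero map $\sO_X(1)\to\sO_X$. By \ref{covers-free},
$\mathcal{V}/\mathcal{V}_0\cong W\otimes_\kk\sO_X$. Hence $W^\vee$ embeds in
$\operatorname{Hom}(\mathcal{V},\sO_X)=\mathrm{H}^0(Y,\sO_Y)=\kk$. The surjection
$\mathcal{V}/\mathcal{V}_0\to\sO_X$ is therefore an isomorphism, and
$\sE_\pi=\mathcal{V}_0$.
\end{proof}

\section{Jordan blocks}\label{section-blocks}

For a complete intersection, $(\star)$ can be read off from the action of the
equations on the truncated polynomial ring
\[
A:=\kk[x_0,\ldots,x_n]/(x_0^p,\ldots,x_n^p).
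\]
Let $f_1,\ldots,f_c$ be forms of degrees $d_1,\ldots,d_c$ with sum $d$. Call the
tuple \emph{good} if its annihilator
\[
\{g\in A: f_1g=\cdots=f_cg=0\}
\]
vanishes in degrees less than $d(p-1)$, and has dimension at most $1$ in degree
$d(p-1)$. Goodness is a condition on ranks of matrices, so it defines a Zariski
open set of tuples, defined over $\mathbf{F}_p$. It involves no assumption on
singularities, and we shall use singular examples to show that this set is
nonempty.

\begin{Lemma}\label{blocks-good}
If a good tuple with $d\leq n-1$ defines a smooth complete intersection
$X\subset\PP^n$, then $\sE_\pi(-1)$ is globally generated for every covering $\pi$
of $X$.
\end{Lemma}

\begin{proof}
The variety $X$ is projectively normal of positive dimension, with
$\iota=n+1-d\geq2$. Multiplication gives perfect pairings
$A_j\times A_{(n+1)(p-1)-j}\to\kk$. So the degree $j$ part of
$R/\fm^{[p]}=A/(f_1,\ldots,f_c)$ is dual to the degree $(n+1)(p-1)-j$ part of the
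annihilator. Since $(n+1)(p-1)-\iota(p-1)=d(p-1)$, goodness is equivalent to
$(\star)$. Now apply \ref{covers-criterion}.
\end{proof}

\subsectiondash{Centres}\label{blocks-centres}
Fix $d\geq2$, and consider finite-dimensional graded modules over $\kk[t]/(t^p)$,
where $\deg t=d$. Each is a direct sum of cyclic graded modules, its
\emph{blocks}, which are unique up to isomorphism. A block with generator in
degree $a$ and socle in degree $b$ has \emph{centre} $(a+b)/2$. A block is free
exactly when it has dimension $p$.

Let $f$ be a form of degree $d$, possibly zero, in a specified finite set of
variables. The truncated polynomial ring in these variables is such a module,
with $t$ acting as $f$. Define
\[
\gamma(f):=\text{the least centre of a non-free block},
\]
with $\gamma(f)=\infty$ if all blocks are free. We always have $\gamma(f)\geq0$.

\begin{Lemma}\label{blocks-threshold}
If $\gamma(f)>d(p-1)$, then $f$ is good.
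\end{Lemma}

\begin{proof}
The kernel of $f$ is the direct sum of the socles of the blocks. The socle of a
non-free block has degree at least its centre, which exceeds $d(p-1)$. A free
block generated in degree $a\geq0$ has its socle in degree $a+d(p-1)$, and at most
one block has $a=0$.
\end{proof}

The advantage of centres is that they behave well under tensor products, on which
$t$ acts by $t\otimes1+1\otimes t$. The next result is a graded form of the
Clebsch--Gordan rule used in \cite{HM}. We include the short proof.

\begin{Proposition}\label{blocks-additive}
If $f$ and $g$ are forms of degree $d$ in disjoint sets of variables, then
\[
\gamma(f+g)\geq\gamma(f)+\gamma(g).
\]
\end{Proposition}

\begin{proof}
The module attached to $f+g$ is the tensor product of those attached to $f$ and
$g$. Allow half-integer degrees, and let $L_a$ be the block of dimension $a$ and
centre $0$, for $1\leq a\leq p$. Call a module \emph{balanced} if all its non-free
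blocks have centre $0$. After shifting degrees, it suffices to show that each
$L_a\otimes L_b$ is balanced.

First, $L_p\otimes N$ is free for any module $N$. Indeed, if $z$ generates $L_p$,
then the component of $t^{p-1}(z\otimes m)$ along $t^{p-1}z\otimes N$ is
$t^{p-1}z\otimes m$. So $t^{p-1}$ has rank at least $\dim N$ on a module of
dimension $p\dim N$.

Next, we claim that $L_2\otimes L_b\cong L_{b+1}\oplus L_{b-1}$ for
$1\leq b\leq p-1$, where $L_0=0$. Up to a shift, the left side is
$\kk[u,v]/(u^2,v^b)$ with $t=u+v$. Since $t^b=buv^{b-1}\neq0$, the element $1$
generates a block of dimension $b+1$. When $b\geq2$, set $w:=v-(b-1)u$. Then
\[
t^iw=v^{i+1}+(i-b+1)uv^i,
\]
which is nonzero for $i=b-2$ and zero for $i=b-1$. So $w$ generates a block of
dimension $b-1$. The two blocks have socles in different degrees, so their sum is
direct, and it is everything by dimension. Both have centre $bd/2$ before the
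shift. This proves the claim.

It follows that tensoring with $L_2$ preserves balanced modules, and that $L_a$ is
a direct summand of $L_2^{\otimes(a-1)}$ for $a\leq p$. Thus $L_a\otimes L_b$ is a
direct summand of the balanced module $L_2^{\otimes(a-1)}\otimes L_b$.
\end{proof}

\begin{Corollary}\label{blocks-fermat}
If $p>d(2d-3)$, then $x_0^d+\cdots+x_{2d}^d+g$ is good for every form $g$ of degree
$d$ in further variables.
\end{Corollary}

\begin{proof}
The hypothesis implies $p>d$. The blocks of $x^d$ on $\kk[x]/(x^p)$ have bases
$x^a,x^{a+d},\ldots,x^b$ with $b\geq p-d$. We cannot have both $a=0$ and $b=p-d$,
as $d$ does not divide $p$. Hence $\gamma(x^d)\geq(p-d+1)/2$. By
\ref{blocks-additive} and $\gamma(g)\geq0$, the given form has invariant at least
\[
\frac{(2d+1)(p-d+1)}{2}=d(p-1)+\frac{p+1-d(2d-3)}{2}>d(p-1).
\]
So it is good by \ref{blocks-threshold}.
\end{proof}

\section{Designs}\label{section-designs}

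We now construct good forms in linearly many variables with no condition on $p$.
By \ref{blocks-additive}, it is enough to find a form whose invariant $\gamma$ is
a fixed fraction of $d(p-1)$, and then to add boundedly many copies of it. This
form will be a sum of squarefree monomials which are far apart from one another,
and which cannot all be met by a small set of variables.

\begin{Lemma}\label{designs-injective}
Let $s\geq1$, and let $\mathcal{D}$ be a family of $d$-element sets of variables
such that
\begin{enumerate}
\item[\upshape(a)] every set of fewer than $s$ variables is disjoint from some
member of $\mathcal{D}$; and
\item[\upshape(b)] $|\mu\setminus\mu'|\geq s$ for distinct
$\mu,\mu'\in\mathcal{D}$.
\end{enumerate}
Set $h:=\sum_{\mu\in\mathcal{D}}\prod_{i\in\mu}x_i$. Then multiplication by $h$ on
the truncated polynomial ring is injective in degrees $j<s(p-1)/2$. In
particular, $\gamma(h)\geq s(p-1)/4$.
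\end{Lemma}

\begin{proof}
Identify a set of variables with its indicator vector. Suppose that $hg=0$, where
$g\neq0$ has degree $j<s(p-1)/2$. Let $\Sigma$ be the set of exponent vectors of
the monomials in $g$, and choose $m^{(0)}\in\Sigma$. Fewer than $s$ of its
coordinates exceed $j/s$. By (a), we may fix $\mu\in\mathcal{D}$ with
$m^{(0)}_i\leq j/s$ for all $i\in\mu$.

We construct, for every $k\geq0$, a vector $m^{(k)}\in\Sigma$ such that
\[
\sum\nolimits_{i\in\mu}m^{(k)}_i\geq ks
\qquad\text{and}\qquad
m^{(k)}_i\leq j/s+k\ \text{ for all }i\in\mu.
\]
Suppose $m^{(k)}$ is given. Its total degree is $j$, so the first inequality gives
$k\leq j/s$. The second then gives $m^{(k)}_i\leq2j/s<p-1$ for $i\in\mu$. Thus the
monomial with exponent $m^{(k)}+\mu$ is nonzero in the truncated ring. It must
cancel in $hg$, so
\[
m^{(k)}+\mu=m^{(k+1)}+\mu'
\]
for some $m^{(k+1)}\in\Sigma$ and some $\mu'\in\mathcal{D}$ other than $\mu$. In
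passing from $m^{(k)}$ to $m^{(k+1)}$, each coordinate grows by at most $1$, and
the sum of the coordinates in $\mu$ grows by $|\mu\setminus\mu'|\geq s$. This
completes the induction. Taking $k>j/s$ gives a contradiction.

Every block of $h$ therefore has its socle in degree at least $s(p-1)/2$. Its
generator has degree at least $0$, and the bound on $\gamma(h)$ follows.
\end{proof}

Suitable families exist by a greedy argument, of the kind used for the
Gilbert--Varshamov bound and for the designs of Nisan and Wigderson \cite{NW}.

\begin{Lemma}\label{designs-exist}
On $3d$ variables, there is a family $\mathcal{D}$ as in \ref{designs-injective}
with $s=\lfloor d/8\rfloor+1$.
\end{Lemma}

\begin{proof}
Set $r:=s-1\leq d/8$, and go through the $r$-element sets $T$ of variables in any
order. For each $T$, we choose a $d$-element set $\mu_T$ which is disjoint from $T$
and which shares fewer than $d-r$ elements with each set chosen earlier. The
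resulting family satisfies (a) and (b).

To see that the choice is possible, take $\mu_T$ uniformly at random among the
$d$-element subsets of the complement of $T$. It contains a given set of $d-r$
variables with probability at most $(d/(3d-r))^{d-r}$. Fewer than $\binom{3d}{r}$
sets were chosen earlier, so the probability of failure is at most
\[
\binom{3d}{r}\binom{d}{r}\Big(\frac{d}{3d-r}\Big)^{d-r}
\leq(24\mathrm{e})^{d/8}(8\mathrm{e})^{d/8}\Big(\frac{8}{23}\Big)^{7d/8}.
\]
Here we used $\binom{N}{r}\leq(\mathrm{e}N/\rho)^\rho$, valid for real $\rho>0$
with $r\leq\rho\leq N$. The right side is less than $1$, because
$192\mathrm{e}^2<1420$ and $(23/8)^7>1620$.
\end{proof}

\begin{Corollary}\label{designs-good}
In any characteristic $p>0$, there is a good form of degree $d\geq2$ in any number
of variables that is at least $96d$.
\end{Corollary}

\begin{proof}
The two lemmas give a form $h$ in $3d$ variables with $\gamma(h)>d(p-1)/32$. Add
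$32$ copies of $h$ in disjoint variables, together with the zero form in any
remaining variables. The sum is good by \ref{blocks-additive} and
\ref{blocks-threshold}.
\end{proof}

\section{Complete intersections}\label{section-conclusion}

It remains to assemble the good forms into tuples, to prove non-ampleness below
the threshold, and to pass to characteristic $0$.

\begin{Proposition}\label{conclusion-general}
Under either hypothesis of Theorem \ref{intro-general}, a general tuple of forms
of degrees $d_1,\ldots,d_c$ in $n+1$ variables is good.
\end{Proposition}

\begin{proof}
By openness, one example suffices. Partition the variables into $c$ sets, where
the $i$-th has at least $96d_i$ elements in case (i), and at least $2d_i+1$
elements in case (ii). Choose a good form $f_i$ of degree $d_i$ in the $i$-th set,
using \ref{designs-good} or \ref{blocks-fermat}. The ring $A$ is the tensor product
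of the truncated rings of the $c$ sets, and the annihilator of the tuple is the
tensor product of the kernels of the $f_i$. The $i$-th kernel vanishes below degree
$d_i(p-1)$ and has dimension at most $1$ in that degree. So the tuple is good.
\end{proof}

A general tuple also defines a smooth complete intersection. Thus
\ref{blocks-good}, together with \ref{conclusion-general} and
\ref{blocks-fermat}, gives Theorem \ref{intro-covers}(i). Taking $\pi$ to be the
Frobenius morphism gives Theorem \ref{intro-general} and the ampleness assertions
of Theorem \ref{intro-fermat}. The following completes the proof of the latter:

\begin{Proposition}\label{conclusion-nonample}
If $p\nmid d$ and $3\leq n<2d$, then the Fermat hypersurface $X\subset\PP^n$ of
degree $d$ is not Frobenius--Tschirnhausen ample.
\end{Proposition}

\begin{proof}
We use Mallory's obstruction \cite[Theorem 1.1]{Mal}; see also \cite[\S2]{CO}. It
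says that $\sE_X$ is not ample if $X$ contains a smooth proper subvariety $Z$ of
positive dimension whose conormal bundle $\mathcal{C}_{Z/X}$ satisfies
$\mathrm{H}^0(Z,\det(\mathcal{C}_{Z/X})^{\otimes p-1})\neq0$.

Set $r:=\lfloor(n+1)/2\rfloor\geq2$, and choose $\zeta\in\kk$ with $\zeta^d=-1$.
Impose the equations $x_{2i+1}=\zeta x_{2i}$ for $0\leq i<r$, and also $x_n=0$ if
$n$ is even. They define a linear space $Z\cong\PP^{r-1}$ in $X$. By adjunction,
\[
\det\mathcal{C}_{Z/X}\cong\omega_X|_Z\otimes\omega_Z^{-1}
\cong\sO_Z\big(d-\lceil(n+1)/2\rceil\big).
\]
This has nonnegative degree since $n+1\leq2d$, so the obstruction applies.
\end{proof}

\subsectiondash{Complex coverings}\label{conclusion-complex}
We prove Theorem \ref{intro-covers}(ii) and (iii). In case (ii), very general may
be taken to mean that the coefficients of the equations are algebraically
independent over $\mathbf{Q}$. Spread out the equations and the covering $\pi$
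over a finitely generated subring $\Lambda\subset\CC$. After inverting an element
of $\Lambda$, we may assume that every geometric fibre is a covering of a smooth
complete intersection, that the relative covering is finite and flat, and that
the formation of $\mathrm{H}^0(\sE_\pi(-1))$ commutes with base change.

We claim that the equations are good at some geometric point of
$\operatorname{Spec}\Lambda$ of positive characteristic. In case (iii), any point
of large characteristic works, by \ref{blocks-fermat}. In case (ii),
$\operatorname{Spec}\Lambda$ dominates the affine space over $\mathbf{Z}$ that
parameterizes tuples of forms, so its image contains a dense open subset. For
$p\gg0$, this subset meets the fibre over $\mathbf{F}_p$. That fibre is
irreducible, and its good locus is open and nonempty by \ref{conclusion-general}.
The claim follows.

By \ref{blocks-good}, the bundle $\sE_\pi(-1)$ is globally generated on the
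corresponding fibre. So the cokernel of the evaluation map over $\Lambda$ vanishes
on that fibre. The support of this cokernel has closed image in
$\operatorname{Spec}\Lambda$, and therefore misses the generic fibre. Hence
$\sE_\pi(-1)$ is globally generated over $\CC$. \qed

\subsectiondash{Limits of the method}\label{conclusion-limits}
The Hilbert function of $A$ is symmetric about $(n+1)(p-1)/2$, and for $n\geq1$ it
increases strictly up to the middle. A good form of degree $d\leq n$ acts
injectively on $A_j$ for $j=d(p-1)-1$. This forces $\dim A_j\leq\dim A_{j+d}$,
whence $2j+d\leq(n+1)(p-1)$. In other words,
\[
n+1\geq2d+\frac{d-2}{p-1}.
\]
So for $3\leq d\leq n$ and $p>d(2d-3)$, a good form exists if and only if
$n\geq2d$. In characteristic $2$, one needs $n\geq3d-3$. Any
Frobenius--Tschirnhausen ample hypersurface below these bounds would have to be
found by an argument other than the criterion of \S\ref{section-covers}.

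\end{document}
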